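\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Qut}{Qut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}

\title{Quantum Permutation Groups of Lie Type,\\ Finite Graphs, and Equiangular Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

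\begin{document}
\maketitle

\begin{abstract}
Matsuda \cite{Mat} derived the monoidal equivalences of $SO(3)$ with $S_4^+$ and of $O(2)$ with $H_2^+$ from quantum graphs on $M_2$. We study how far this phenomenon extends.
We first show that, for $q\neq1$, the $q$-deformation of a compact connected simple Lie group can be monoidally equivalent to a quantum permutation group only if the group is $PU(n)$ or $SO(5)$. For $PU(3)$ this happens if and only if $d=q^2+1+q^{-2}$ is an integer and $\C^d$ contains $d^2$ equiangular lines. For $d\geq4$, every such system of lines has an infinite quantum automorphism group whose dual has property (T).
We then settle the undeformed case. A compact connected group is monoidally equivalent to the quantum automorphism group of a finite graph if and only if it is a finite product of groups $PSO(n)$ with $n\geq 3$, $PU(2^k)$, and $PSp(2^k)$. For disconnected groups we determine all Lie algebras that occur.
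\end{abstract}

\section{Introduction}

Quantum permutation groups were introduced by Wang \cite{Wang}, and quantum automorphism groups of graphs by Bichon \cite{Bic} and Banica \cite{Ban05}. Although a finite graph has finitely many automorphisms, its quantum automorphism group can have the representation category of a Lie group of positive dimension. The first examples are $SO(3)$ for the complete graph $K_4$ and $O(2)$ for the square \cite{Ban99,BBC}. Matsuda \cite{Mat} and Gromada \cite{Gro22} explained them by quantum isomorphisms with quantum graphs on $M_2$, in the framework of Musto, Reutter, Verdon \cite{MRV} and Brannan et al.\ \cite{BCE}.

Further examples were found one family at a time. Hypercubes and folded cubes give orthogonal groups \cite{BBC,Sch,Gro23}, and Schmidt, Yamashita \cite{SY} obtained projective orthogonal and symplectic groups from binary affine polar graphs. Among $q$-deformations, complete graphs give $SO_q(3)$. The Higman--Sims graph gives $SO_q(5)$ by the work of Jaeger \cite{Jae} and Kuperberg \cite{Kup97}; see also \cite{Edge,SY}. As far as we know, this was the only example with $q\neq1$ for a simple group of higher rank.

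Which quantum groups arise from graphs is the Frucht problem of Banica, McCarthy \cite{BM}, to which \cite{Mat} returns in its closing remarks. Brannan, Gromada, Matsuda, Skalski, Wasilewski \cite{BGM} realized all finite quantum groups on quantum graphs. Here we keep the vertices classical, and consider Lie groups and their deformations up to monoidal equivalence.

\subsection{Presentation of results}

In section 2, we attach integer matrices to a fiber functor that makes an algebra commutative. This is the familiar description of module categories by graphs (cf.\ \cite{DY}). It lets us work without any classification of fiber functors.

In section 3, we prove that if $q\neq1$ and $G_q$ is monoidally equivalent to a quantum permutation group, where $G$ is compact, connected and simple, then $G$ is $PU(n)$ or $SO(5)$ (Theorem \ref{thm:q}).

In section 4, we show that $PU(3)$ does occur. It occurs exactly when there are $d^2$ equiangular lines in $\C^d$, a so-called SIC, with $d=q^2+1+q^{-2}$ (Theorem \ref{thm:sic}). Thus Zauner's conjecture \cite{Zau} that SICs exist in every dimension is equivalent to a statement about quantum permutation groups. Every SIC with $d\geq3$ defines a tracial quantum graph on $\C^{d^2}\oplus M_d$, and we compute its quantum automorphism group up to monoidal equivalence. All SICs of a given dimension turn out to be quantum isomorphic, and for $d\geq4$ they yield discrete quantum groups with property (T).

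In section 5, we treat compact groups, connected or not. The simple Lie algebras that arise from finite graphs are exactly
\[
\mathfrak{so}(n),\qquad \mathfrak{su}(2^k),\qquad \mathfrak{sp}(2^k),
\]
and for quantum permutation groups one adds all $\mathfrak{su}(n)$. This gives a complete list of the connected groups that occur (Theorem \ref{thm:compact}). The orthogonal and symplectic examples are essentially the ones cited above, and we give short proofs for them. The main point is that the list is complete. In particular no exceptional group occurs, deformed or not.

\section{Basics in quantum graphs and fiber functors}

We write $Sp(n)$ for the compact symplectic group of rank $n$. The prefix $P$ denotes the quotient by the center, and $\dagger$ denotes the Hilbert space adjoint.

\subsection{Quantum graphs and monoidal equivalence}

We equip $B=\bigoplus_s M_{n_s}$ with the trace $\theta=\bigoplus_s n_s\Tr_s$, so that the multiplication $m$ satisfies $mm^\dagger=\id$. Among the faithful positive functionals with $mm^\dagger=\id$, it is the only one with $\theta(1)=\dim B$ \cite[section 2.1]{Mat}.

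\begin{dfn}[\cite{MRV,BCE}]
An undirected tracial \emph{quantum graph} $\mathcal G=(B,A)$ is a self-adjoint $*$-preserving operator $A$ on $B$ with $m(A\otimes A)m^\dagger=A$. Its \emph{quantum automorphism group} $\Qut(\mathcal G)$ is the universal compact quantum group that acts on $(B,\theta)$ and commutes with $A$. A \emph{quantum permutation group} is a compact quantum group acting faithfully on some $\C^X$ with $X$ finite.
\end{dfn}

The compact quantum groups monoidally equivalent to $\G$ are those reconstructed from unitary fiber functors $F$ on $\Rep\G$ \cite{BDV}. We denote them by $\G^F$. By Tannaka--Krein duality \cite{Wor}, the intertwiners of $\Qut(\mathcal G)$ between tensor powers of $B$ are generated by $m$, the unit, $A$, and their adjoints. Hence
\begin{equation}\label{transport}
\Qut(B,A)^F=\Qut(F(B),F(A)),
\end{equation}
and the two quantum graphs are algebraically quantum isomorphic \cite[section 4]{BCE}. Formula \eqref{transport} also holds with any family of operators in place of $A$.

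Let $G$ be a compact connected Lie group with simple Lie algebra and universal cover $\widetilde G$. Since $G_q\cong G_{1/q}$, we take $q\geq1$. Short roots have squared length $2$. We name representations of $\widetilde G_q$ after the representations of $\widetilde G$ with the same character, so that $\dim_qV=\sum_\mu q^{(\mu,2\rho)}$, summed over the weights of $V$ with multiplicity. The adjoint representation is denoted by $\ad$. We put
\[
[j]=\frac{q^j-q^{-j}}{q-q^{-1}},\qquad \{j\}=q^j+q^{-j},\qquad t=q^2+q^{-2},
\]
with $[j]=j$ for $q=1$. Note that $[2]^2=t+2$ and $[i]\{j\}=[i+j]+[i-j]$.

\subsection{Integer matrices}

Let $\mathcal C$ be $\Rep G_q$, or $\Rep G$ for an arbitrary compact Lie group $G$, in which case $q=1$. The algebras in $\mathcal C$ that we use are $\End(W)=W\otimes\ol W$ for irreducible $W\in\Rep\widetilde G_q$, and finite dimensional $G$-$C^*$-algebras. They are special Frobenius algebras in $\mathcal C$, and we denote the counit by $\theta$.

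\begin{dfn}
A linear tensor functor $F$ from $\mathcal C$ to vector spaces is \emph{admissible} if $\dim F(V)=\dim_qV$ for all $V$. An algebra $B$ is \emph{$F$-classical} if $F(B)$ is commutative.
\end{dfn}

We do not require $F$ to be unitary. It is automatically exact and faithful, and it preserves duals. Quantum permutation groups are of Kac type, so their fiber functors are admissible.

Invariant subalgebras and direct summands of $F$-classical algebras are $F$-classical. If $B$ is $F$-classical, then $F(B)$ is a commutative special Frobenius algebra. So $F(B)=\C^X$, with minimal idempotents $e_x$, and $F(\theta)$ is the counting measure. For a bimodule $N\in\mathcal C$ over two $F$-classical algebras $B,B'$, put
\[
M(N)_{xy}=\dim e_xF(N)e_y.
\]
Then $M$ is additive, $M(N\otimes_{B'}N')=M(N)M(N')$, and $M(\ol N)=M(N)^T$.

\begin{lem}\label{lem:count}
Let $B$ be $F$-classical and $N\in\mathcal C$ a left $B$-module. Suppose that $B=W\otimes\ol W$ and $N=W\otimes U$, or that $q=1$ and $G$ permutes the blocks of $B$ transitively. Then $\dim e_xF(N)=\dim_qN/\dim_qB$ for every $x$.
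\end{lem}

\begin{proof}
In both cases $\dim_q(\ol N\otimes_BN)=(\dim_qN)^2/\dim_qB$. For $n_x=\dim e_xF(N)$ this says $\sum n_x^2=(\sum n_x)^2/|X|$. This is equality in the Cauchy--Schwarz inequality, so $n_x$ is constant.
\end{proof}

Suppose that $N\subset B\otimes B'$ is the range of an idempotent bimodule map $\Pi$. Then $F(\Pi)$ is multiplication by the $\{0,1\}$-valued function $M(N)$. Therefore
\begin{equation}\label{adjacency}
M(N)=F(A_N),\quad\text{where}\quad A_N=(\id\otimes\theta)\Pi(1\otimes\,\cdot\,):B'\to B.
\end{equation}

Now let $B=B'=W\otimes\ol W$. For $V\in\mathcal C$ put $F_{xy}(V)=e_xF(W\otimes V\otimes\ol W)e_y$ and $M(V)=M(W\otimes V\otimes\ol W)$. Then $M$ is a representation of the fusion ring, $M(V)$ has row sums $\dim_qV$, and $M(\ol W\otimes W)$ is the all-ones matrix $J$. For $V\subset\ol W\otimes W$ we write $A_V$ for the operator in \eqref{adjacency}.

We say that an endomorphism of $W\otimes\ol W$ \emph{exchanges} $U$ if it has the form $(\id\otimes\varphi')(\varphi\otimes\id)$ with $\varphi:W\to W\otimes U$ and $\varphi':U\otimes\ol W\to\ol W$. For instance $A_V$ exchanges $V$. If $\ol W\otimes W$ is multiplicity free, then decomposing $U$ shows that such an endomorphism is a linear combination of the $A_V$, where $V$ runs over the common constituents of $U$ and $\ol W\otimes W$.

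\begin{lem}\label{lem:local}
Let $V,V'\subset\ol W\otimes W$ and let $T$ be an endomorphism of $W\otimes\ol W$ in $\mathcal C$. Let $T'$ be the compression of $\id_{\ol W}\otimes T\otimes\id_W$ to $V\otimes V'$. Then $F_{xy}(T')$ is the principal submatrix of $F(T)$ on
\[
Z=\{w\in X\mid M(V)_{xw}=M(V')_{wy}=1\}.
\]
The constant functions on $Z$ form the range of $F_{xy}(\iota)$, where $\iota:\ol W\otimes W\to V\otimes V'$ inserts the unit of $B$ and projects. If $F(T)$ has integer entries, then the eigenvalues of $T'$ are algebraic integers.
\end{lem}

\begin{proof}
The space $F(B^{\otimes3})$ consists of the functions of $(x,w,y)$. On it $T$ acts by $F(T)$ in the variable $w$, and the projection onto $V\otimes V'$ multiplies by $M(V)_{xw}M(V')_{wy}$. The unit of $B$ gives the functions that are constant in $w$. The last claim follows because $F$ is faithful.
\end{proof}

\section{Deformed simple Lie groups}

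\begin{thm}\label{thm:q}
Let $G$ be a compact connected simple Lie group and $q>1$. If $G_q$ is monoidally equivalent to a quantum permutation group, then $t$ is an integer and $G$ is $PU(n)$ or $SO(5)$.
\end{thm}

In the lemmas of this section we allow $q=1$ unless stated otherwise. We fix an admissible functor $F$ on $\Rep G_q$ and a nontrivial irreducible $W\in\Rep\widetilde G_q$ such that $\End(W)$ is $F$-classical.

\subsection{General restrictions}

\begin{lem}\label{lem:minuscule}
The number $t$ is an integer. If the center of $\widetilde G$ acts on $U$ and $W$ by the same character, then $\dim_qU/\dim_qW\in\Z$. The representation $W$ is minuscule.
\end{lem}

\begin{proof}
Let $Q=q^2>1$. The numbers $q^{(\alpha,2\rho)}$, for the weights $\alpha$ of $\ad$, are integer powers of $Q$ and include $Q^{\pm1}$. Their elementary symmetric functions are the integers $\dim F(\Lambda^j\ad)$. So they are algebraic integers, permuted by every Galois automorphism $\sigma$. If $\sigma(Q)=Q^j$, then applying $\sigma$ to the largest of them gives $j=\pm1$. Hence $t\in\Z$.

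The second claim is Lemma \ref{lem:count} for $N=W\otimes\ol U$. Take for $U$ the minuscule or trivial representation with the central character of $W$. Its weights are weights of $W$, so $\dim_qU\leq\dim_qW$, with equality only if $U\cong W$.
\end{proof}

Thus $G$ is not of type $G_2$, $F_4$ or $E_8$. Outside type $A$, the remaining possibilities for $W$ are the spin representation of $B_n$, the defining representations of $C_n$ and $D_n$, the half-spin representations of $D_n$, and the representations of $E_6$ and $E_7$ of dimensions $27$ and $56$.

\begin{lem}\label{lem:srg}
Suppose that $W\otimes\ol W=\mathbf 1\oplus\ad\oplus V'$ with $V'\not\cong\ad$ irreducible. Then the eigenvalues $\lambda_1,\lambda_2$ of $A_\ad$ on $\ad$ and $V'$ satisfy $\lambda_1-\lambda_2=\pm\dim_qW$.
\end{lem}

\begin{proof}
Put $k=\dim_q\ad$, $l=\dim_qV'$ and $v=1+k+l=(\dim_qW)^2$. The matrix $M(\ad)$ is the adjacency matrix of a $k$-regular simple graph on $v$ vertices. Its eigenvalues $k,\lambda_1,\lambda_2$ have multiplicities $1,k,l$. Hence $k\lambda_1+l\lambda_2=-k$ and $k\lambda_1^2+l\lambda_2^2=vk-k^2$, so that
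\[
kl(\lambda_1-\lambda_2)^2=(k+l)(vk-k^2)-k^2=klv.\qedhere
\]
\end{proof}

Grade all representations by pairing their weights with the highest root, and let $E$ be the top degree part of $W$. It is a representation of the quantum subgroup generated by the simple roots orthogonal to the highest root. For $E_6$ it is a six-dimensional representation of $A_5$. For a half-spin representation of $D_n$ with $n\geq5$ it is a half-spin representation of $D_{n-2}$.

\begin{lem}\label{lem:top}
In these two cases the top degree part of $W\otimes\ol W$ is $E\otimes\ol E$, and the normalized quantum trace of $A_\ad$ on $E\otimes\ol E$ is an algebraic integer.
\end{lem}

\begin{proof}
The reflection in the highest root identifies the bottom degree weights of $W$ with those of $E$, so the top degree part of $\ol W$ is $\ol E$. The top degree part of $\ad\subset\ol W\otimes W$ is the highest root space, which is the invariant line in $\ol E\otimes E$. Hence the projection onto $\ad\otimes\ol W$ restricts to the Jones projection on the first two factors of $\ol E\otimes E\otimes\ol E$. Compressing $\id\otimes A_\ad$ by it gives the normalized partial trace of $A_\ad|_{E\otimes\ol E}$, which is a scalar since $E$ is irreducible. Apply Lemma \ref{lem:local} with $V=\ad$ and $V'=\ol W\otimes W$.
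\end{proof}

\subsection{Exceptional types}

\begin{lem}\label{lem:exceptional}
The group $G$ is not of type $E_6$ or $E_7$.
\end{lem}

\begin{proof}
For $E_6$ we have $\dim_qW=[17]+[9]+[1]=[9][12]/[4]$, and Lemma \ref{lem:srg} applies because $27^2=1+78+650$. On $E\otimes\ol E$ the operator $A_\ad$ equals $\lambda_1$ on the invariant line and $\lambda_2$ on its complement. Its normalized trace is $\lambda_2\pm\dim_qW/[6]^2$, and $\lambda_2$ is an algebraic integer. By Lemma \ref{lem:top},
\[
\frac{[9][12]}{[4][6]^2}=\frac{(t^3-3t+1)(t^2-3)}{(t+2)(t-1)}
\]
is an integer. This is false, since the numerator is $-1$ modulo $t+2$.

For $E_7$ we have $\dim_qW=[28]+[18]+[10]=[7]\{5\}\{7\}\{9\}$. The integer $[7]=t^3+t^2-2t-1$ is odd and at least $7$. Work modulo a maximal ideal of $\Z[q]$ containing it. The residue field has odd characteristic, and $q^7=\varepsilon\in\{\pm1\}$ in it. By Lemma \ref{lem:minuscule}, the odd coefficients of
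\[
\prod_\mu\bigl(1+zq^{(\mu,2\rho)}\bigr)=\sum_jz^j\dim_q\Lambda^jW
\]
vanish, so the multiset of the $q^{(\mu,2\rho)}$ is stable under negation. But every $(\mu,2\rho)$ is odd, so all its members have seventh power $\varepsilon$. This is a contradiction.
\end{proof}

\subsection{Orthogonal and symplectic types}

\begin{lem}\label{lem:spin}
If $q>1$, then $W$ is neither the spin representation of $B_n$ with $n\geq3$ nor a half-spin representation of $D_n$ with $n\geq5$.
\end{lem}

\begin{proof}
For $p>1$ the function
\[
\phi_p(s)=(p+p^{-1})\frac{p^{s+1}+p^{-s-1}}{p^s+p^{-s}}
\]
is strictly increasing, with $\phi_p(1)=p^2+p^{-2}$ and limit $p^2+1$ at infinity. So if $p^2+p^{-2}\in\Z$ and $s>1$, then $\phi_p(s)\notin\Z$. Let $V$ be the vector representation. In both cases $\ol W\otimes W$ is multiplicity free, and its common constituents with $V\otimes V$ are $\mathbf 1$ and $\ad$.

\textbf{Type $B_n$.} Here $V\subset\ol W\otimes W$, and $A_V^2$ exchanges $V\otimes V$. Hence $M(V)^2=kI+cM(\ad)$ with $k=\dim_qV$ and $c\in\Z$. In terms of quantum integers with parameter $p=q^2$, we have $k=1+[2n]_p$ and $\dim_q\ad=[2n]_p(1+[2n-1]_p/[2]_p)$. Comparing row sums gives
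\[
c=\frac{[2]_p([2n]_p+1)}{[2n-1]_p+[2]_p}=\phi_p(n-\tfrac32)\notin\Z.
\]

\textbf{Type $D_n$.} We may assume that $W$ has highest weight $(\frac12,\dots,\frac12)$. Then $W\otimes\ol W=\bigoplus V_j$ over even $j\leq n$, where $V_j$ has highest weight $\varepsilon_1+\dots+\varepsilon_j$. Let $C$ act on $V_j$ by $[n-j]^2$.

Let $\Omega$ be the Casimir operator given by an encircling loop colored by $V$. It acts on the irreducible representation of highest weight $\lambda$ by $\sum_i\{2(\lambda_i+n-i)\}$. Thus it equals $[2n]$ on $W$ and on $\ol W$, and
\[
\Omega=[n]\{n+1\}-(q-q^{-1})^2C\quad\text{on }W\otimes\ol W.
\]
The trace of $\Omega$ on $W\otimes\ol W$ is the invariant of a connected sum of two Hopf links. Its normalized value is therefore $[2n]^2/\dim_qV$, where $\dim_qV=[n]\{n-1\}$. It follows that the normalized trace of $C$ is $\tau_n=[n]/\{n-1\}$. This computation holds for all $n\geq3$.

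Since $\Omega$ exchanges $V\otimes V$, the nonscalar operator $C$ lies in the span of $\id$ and $A_\ad$. The operator $A_\ad$ has trace zero, and acts on $V_0$ by $\dim_q\ad=[2n-1][n]\{n-2\}/[2]$. Hence
\[
A_\ad=\frac{\{n-1\}\{n-2\}}{[2]}(C-\tau_n).
\]
For $j\geq2$, the top degree part of $V_j$ is the representation $V_{j-2}$ of $D_{n-2}$. So $C$ restricts on $E\otimes\ol E$ to the corresponding operator for $D_{n-2}$. By Lemma \ref{lem:top}, the rational number
\[
\frac{\{n-1\}\{n-2\}}{[2]}(\tau_{n-2}-\tau_n)=-\frac{[2]\{n-2\}}{\{n-3\}}=-\phi_q(n-3)
\]
is an integer, a contradiction.
\end{proof}

The second half of the next proof uses subconstituents of strongly regular graphs, in the manner of Cameron, Goethals, Seidel \cite{CGS} and Jaeger \cite{Jae}.

\begin{lem}\label{lem:vector}
If $W$ is the defining representation of $C_n$ with $n\geq3$ or of $D_n$ with $n\geq4$, then $n$ is a power of $2$ and $q=1$.
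\end{lem}

\begin{proof}
Put $s=n$ in type $D$ and $s=-n$ in type $C$. Then $\delta=[2s-1]+1=[s]\{s-1\}$ equals $\pm\dim_qW$.

Suppose that an odd prime $p$ divides $s$. Let $U=\Lambda^pW$ in type $D$ and $U=S^pW$ in type $C$. The $q$-binomial theorem gives
\[
\pm\dim_qU=\qbin{2s-1}{p}+\qbin{2s-1}{p-1}=\qbin{2s-1}{p-1}\frac{[s]\{s-p\}}{[p]}.
\]
By Lemma \ref{lem:minuscule}, $[p]$ divides $\qbin{2s-1}{p-1}\{s-p\}$ in $\Z[q]$. Modulo $[p]$ we have $q^{2p}=1$, and $[j]$ is a unit whenever $p\nmid j$. So the binomial coefficient is a unit and $\{s-p\}=2q^{s-p}$. Hence the integer $[p]\geq3$ divides $2$, which is absurd. Thus $n$ is a power of $2$, and $4\mid s$.

Put $a=[2s-2]/[2]$, $b=[2s]/[2]$ and $\kappa=\delta/(t+2)$. Then $a,b\in\Z$, $\delta=a+b+1$, and $k=\dim_q\ad=(a+1)(a+b)$. Write $W\otimes W=\mathbf 1\oplus\ad\oplus V'$. Lemma \ref{lem:srg} and $\Tr M(\ad)=0$ give $\lambda_2=-k/(\delta-1)$ or $\lambda_2=k/(\delta+1)$. The second value is $(a+1)-2(a+1)/(a+b+2)$. It is not an integer, because $a+1$ and $b+1$ are distinct, nonzero and of the same sign. Therefore $M(\ad)$ defines a strongly regular graph with $\lambda_1=b$ and $\lambda_2=-a-1$. In terms of highest weights,
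\[
\ad\otimes W=W\oplus V_{(2,1)}\oplus V'',\qquad
\ad\otimes V'=\ad\oplus V'\oplus V_{(3,1)}\oplus V_{(2,1,1)},
\]
where $V''=V_{(1,1,1)}$ in type $D$ and $V''=V_{(3)}$ in type $C$.

Let $\C^n\subset W$ be spanned by the weights $\varepsilon_1,\dots,\varepsilon_n$. The last two summands of each decomposition meet the tensor powers of $\C^n$. On $\C^n\otimes\C^n$ we have $A_\ad=\lambda_2+\delta P$, where $P$ is the Hecke antisymmetrizer in type $D$ and the Hecke symmetrizer in type $C$. In the Hecke modules of shapes $(2,1)$, $(3,1)$ and $(2,1,1)$, either the $P_{i,i+1}$ or their complements have rank one. Neighboring rank one projections meet at squared cosine $1/(t+2)$, and distant ones are orthogonal. Hence the compression of $A_\ad$ in Lemma \ref{lem:local} has the eigenvalues
\[
\kappa-a-1,\ b\quad\text{on }V_{(2,1)}\oplus V'',\qquad
\kappa-a-1,\ b-\kappa\quad\text{on }V_{(3,1)}\oplus V_{(2,1,1)}.
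\]

Fix adjacent vertices $x,y$, and let $Z$ be the set of neighbors of $x$ that are neither equal nor adjacent to $y$. Then $|Z|=-(\lambda_1+1)(\lambda_2+1)=a(b+1)$. By Lemma \ref{lem:local}, the neighborhood of $x$ induces a regular graph whose adjacency matrix $A_x$ satisfies $(A_x-b)(A_x-\kappa+a+1)\in\C J$. Comparing the $(w,w)$ and $(w,y)$ entries for $w\in Z$ shows that $Z$ induces a regular graph of degree $b(a+1-\kappa)$. By the same lemma, its remaining eigenvalues are $b-\kappa$, with some multiplicity $r$, and $\kappa-a-1$. Since its trace is zero and $\delta-2\kappa=t\kappa$, we get
\[
rt\kappa=(a+1-\kappa)(a-1)(b+1).
\]
Put $u=\{s-1\}/[2]$. Dividing by $[s]/[2]$ yields
\[
rtu=(\{s-2\}-u)(a-1)(b+1).
\]
The quantities $u,\{s-2\},a,b$ are integer polynomials in $t$. As $4\mid s$, their values at $t=0$, that is at $q=e^{\pi i/4}$, are $\pm1,0,-1,0$. Hence $t$ divides $2$, and $q=1$.
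\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:q}]
Let $G_q^F$ act faithfully on $\C^X$. Each orbit corresponds to an $F$-classical ergodic $G_q$-algebra. The dual of $\widetilde G_q$ is torsion-free \cite{Gof}, which means that every finite dimensional ergodic $\widetilde G_q$-algebra is $\End(W)$ for an irreducible $W$. These algebras generate $\Rep G_q$, so $G$ has trivial center and some $W$ is nontrivial. The half-spin representations of $D_4$ are carried to the defining one by triality. Lemmas \ref{lem:minuscule}, \ref{lem:exceptional}, \ref{lem:spin} and \ref{lem:vector} leave only the types $A_{n-1}$ and $B_2=C_2$.
\end{proof}

\section{Quantum automorphism groups of equiangular lines}

\begin{dfn}[Zauner \cite{Zau}, Renes et al.\ \cite{RBSC}]
A \emph{SIC} in $\C^d$ is a family $S=(p_x)_{x\in X}$ of $d^2$ rank one projections with $\Tr(p_xp_y)=1/(d+1)$ for $x\neq y$.
\end{dfn}

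Let $\Sigma$ be the flip of $\C^d\otimes\C^d$. Every SIC satisfies \cite{RBSC}
\begin{equation}\label{design}
\sum_xp_x=d\,1,\qquad \sum_xp_x\otimes p_x=\frac{d}{d+1}(1+\Sigma).
\end{equation}
We associate with $S$ the undirected reflexive quantum graph $\mathcal G_S$ on $\C^X\oplus M_d$ given by
\[
Ae_x=1_X+p_x,\qquad Ab=b+\sum_xd\Tr(p_xb)\,e_x\quad(b\in M_d).
\]
Its diagonal blocks are a complete graph and a trivial graph. Its off-diagonal blocks are mutually adjoint, and they are Schur idempotent because $p_x^2=p_x$.

\begin{thm}\label{thm:sic}
Let $q\geq1$ and $d=q^2+1+q^{-2}$. The following are equivalent.
\begin{description}
\item[$(1)$] The number $d$ is an integer and there is a SIC in $\C^d$.
\item[$(2)$] $PU_q(3)$ is monoidally equivalent to a quantum permutation group.
\end{description}
For every SIC $S$ in $\C^d$, the quantum group $\Qut(\mathcal G_S)$ is monoidally equivalent to $PU_q(3)$, and it acts faithfully and transitively on the $d^2$ lines.
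\end{thm}

Let $W$ be the defining representation of $SU_q(3)$, and put $B=W\otimes\ol W$ and $B'=\ol W\otimes W$. Both are isomorphic to $\mathbf 1\oplus\ad$ as representations.

\subsection{From lines to quantum groups}

We use Kuperberg's presentation \cite{Kup96}. The intertwiners between tensor words in $W$ and $\ol W$ are the linear combinations of \emph{webs}. These are planar diagrams made of cups, caps, a rotation invariant vertex $\nu:\mathbf 1\to W^{\otimes3}$ and its adjoint, subject to three relations. A circle equals $[3]=d$, a bigon equals $[2]$ times a strand, and a square equals the sum of its two smoothings. This holds for every $q>0$, since webs span the intertwiners by the definition of $SU_q(3)$ in \cite{Wor}, and Kuperberg's count of reduced webs gives the dimensions.

We recall how Ocneanu's cells \cite{Ocn,EP} represent webs. Take a finite directed multigraph with vertex set $\mathcal I$, weights $\mu_a>0$ for $a\in\mathcal I$, and a cyclically invariant function $T(e,f,g)$ on its directed triangles $a\xrightarrow{e}b\xrightarrow{f}c\xrightarrow{g}a$. Send $W$ to the $\mathcal I\times\mathcal I$-graded Hilbert space with the edges as orthonormal basis. Send the two cups and $\nu$ to
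\[
\sum_{e:a\to b}\sqrt{\tfrac{\mu_b}{\mu_a}}\,e\otimes\ol e,\qquad
\sum_{e:a\to b}\sqrt{\tfrac{\mu_a}{\mu_b}}\,\ol e\otimes e,\qquad
\sum\mu_a^{-1}T(e,f,g)\,e\otimes f\otimes g,
\]
and their adjoints to the adjoints. The snake equations and the rotation invariance of $\nu$ are immediate. The circle relation says that $\mu$ is a left and right eigenvector of the multigraph with eigenvalue $d$. The bigon relation reads
\begin{equation}\label{bigon}
\sum_{e,f}T(e,f,g)\ol{T(e,f,g')}=[2]\mu_a\mu_c\,\delta_{gg'}\qquad(g,g':c\to a).
\end{equation}
For $g_1:c\to a$, $g_2:c\to a'$, $g_3:c'\to a'$ and $g_4:c'\to a$, the square relation reads
\begin{multline}\label{square}
\sum_b\mu_b^{-1}\sum_{e,e',f,f'}T(e,f,g_1)\ol{T(e',f,g_2)}T(e',f',g_3)\ol{T(e,f',g_4)}\\
=\mu_a\mu_c\mu_{c'}\,\delta_{g_1g_2}\delta_{g_3g_4}+\mu_a\mu_{a'}\mu_c\,\delta_{g_1g_4}\delta_{g_2g_3},
\end{multline}
where $e,e'$ end at $b$ and $f,f'$ start at $b$. When these relations hold, we obtain a unitary tensor functor $\Phi$ from $\Rep SU_q(3)$ to $\mathcal I\times\mathcal I$-graded Hilbert spaces.

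\begin{proof}[Proof of Theorem \ref{thm:sic}, $(1)\implies(2)$]
Let $p_x$ project onto the unit vector $\psi_x$. Take $\mathcal I=\{0\}\sqcup X\sqcup\{\infty\}$ with weights $\mu_0=\mu_\infty=d$ and $\mu_x=1$. Draw one edge $0\to x$ and one edge $x\to\infty$ for each $x\in X$, and $d$ edges $\infty\to0$. The circle relation holds. A triangle is determined, up to rotation, by a point $x$ and an index $i\leq d$, and we give it the value
\[
T(x,i)=([2]d)^{1/2}\,\ol{\psi_x(i)}.
\]
Note that $[2]^2=d+1$.

For edges $0\to x$ and for edges $x\to\infty$, equation \eqref{bigon} says $\|\psi_x\|=1$, and equation \eqref{square} says
\[
d(d+1)\,|\langle\psi_x|\psi_y\rangle|^2=d^2\delta_{xy}+d.
\]
This is the definition of a SIC. For edges $\infty\to0$, the two equations say $\sum_xp_x=d\,1$ and $d^2(d+1)\sum_xp_x\otimes p_x=d^3(1+\Sigma)$. This is \eqref{design}.

Give $0$, $X$ and $\infty$ the colors $0,1,2\in\Z/3$. Every edge raises the color by one. So for $V\in\Rep PU_q(3)$, the space $\Phi(V)$ is supported on pairs of vertices of equal color. Since $0$ is the only vertex of its color, $F(V)=\Phi(V)_{00}$ is a unitary fiber functor on $\Rep PU_q(3)$. It satisfies $F(B)=\C^X$ and $F(B')=M_d$. The representation $B$ generates $\Rep PU_q(3)$ and contains $\mathbf 1$ once. Hence $\G=PU_q(3)^F$ acts faithfully and transitively on $X$.

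It remains to show $\G=\Qut(\mathcal G_S)$. Let $\eta:B\to B'$ be the web with two vertices that is shaped like the letter H. By construction, $F(\eta)$ is a nonzero multiple of the map $e_x\mapsto p_x$. So $\G$ acts faithfully on $\mathcal G_S$.

Conversely, $\Qut(\mathcal G_S)$ fixes $A1=(d^2+d)1_X+(d+1)1_{M_d}$, hence it preserves both summands. So the multiplications and units of the summands, the map $F(\eta)$, and their adjoints are intertwiners of $\Qut(\mathcal G_S)$. We claim that they generate all intertwiners of $\G$.

Take a web without circles between tensor words in $B$ and $B'$. Color its faces by $\Z/3$ according to the rule above, with the leftmost face colored $0$. Every vertex meets all three colors, so it lies on exactly one edge separating the colors $1$ and $2$. Such an edge does not reach the boundary, and together with its two ends it is a copy of $\eta$. After these copies are cut out, only disjoint curves remain, and they bound regions of color $1$ or $2$ on a background of color $0$. These regions are composites of the multiplications and units of $B$ and $B'$ and their adjoints. This proves the claim, and Tannaka--Krein duality gives $\G=\Qut(\mathcal G_S)$.
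\end{proof}

For $d=2$, where $q$ would be a root of unity, the multigraph above is the orbifold graph $\mathcal D^{(6)}$, whose cells are computed in \cite{EP}.

\subsection{From quantum groups to lines}

\begin{proof}[Proof of Theorem \ref{thm:sic}, $(2)\implies(1)$]
Let $F$ be the unitary fiber functor. As in the proof of Theorem \ref{thm:q}, Lemma \ref{lem:minuscule} shows that $d=t+1$ is an integer and that $B$ or $B'$ is $F$-classical. By symmetry we may assume $F(B)=\C^X$. The $C^*$-algebra $D=F(B')$ has dimension $d^2=F(\theta)(1)$, so $F(\theta)$ is the trace $\theta$ of section 2.1.

The inclusion $W\subset\ol W\otimes\ol W$ gives a sub-bimodule $N=W^{\otimes3}$ of $B\otimes B'$. Under $F$, the orthogonal projection onto $N$ becomes left multiplication by a family of projections $p_x\in D$. By Lemma \ref{lem:count}, $\theta(p_x)=\dim p_xD=d$.

As in \eqref{adjacency}, the map $P:e_x\mapsto p_x$ comes from an intertwiner $B\to B'$. Hence $P1=d\,1$, and on the orthogonal complements of the units $P$ is a multiple $\sigma\geq0$ of a unitary. From $\Tr P^\dagger P=d^3$ we get $\sigma^2=d^2/(d+1)$. Therefore
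\begin{equation}\label{angle}
\theta(p_xp_y)=d-\sigma^2=\frac{d}{d+1}\qquad(x\neq y).
\end{equation}

Let $M_n$ be a block of $D$ with unit $z$, and let $r_x$ be the rank of $p_xz$. Then $\sum_xr_x=dn$ and
\[
n^2\sum_xr_x^2=\|P^\dagger z\|^2=n^4+\sigma^2\Bigl(n^2-\frac{n^4}{d^2}\Bigr).
\]
It follows that
\[
0\leq\sum_xr_x(r_x-1)=\frac{d(n-1)(n-d)}{d+1}.
\]
As $n\leq d$, we have $n=1$ or $n=d$. The value in \eqref{angle} is not an integer, so $D$ is not commutative. Thus $D=M_d$ and $\theta=d\Tr$, and the $p_x$ form a SIC.
\end{proof}

\begin{cor}
For any two SICs $S,S'$ in $\C^d$ with $d\geq3$, the quantum graphs $\mathcal G_S$ and $\mathcal G_{S'}$ are algebraically quantum isomorphic. If $d\geq4$, then the dual of $\Qut(\mathcal G_S)$ is an infinite discrete quantum group with property (T).
\end{cor}

\begin{proof}
The two quantum graphs are the images of the same algebra $B\oplus B'$ and the same operator under two unitary fiber functors. For $q\neq1$ the category $\Rep PU_q(3)$ has property (T), and for a quantum group of Kac type, property (T) of the representation category is equivalent to that of the dual \cite{Ara,PV}.
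\end{proof}

Exact SICs are known in many dimensions, for instance for $d\leq15$ and $d=19,24,35,48$ \cite{SG}. For a different source of quantum groups with property (T), see Vaes, Valvekens \cite{VV}.

\section{Compact groups and classical graphs}

\begin{thm}\label{thm:compact}
\begin{description}
\item[$(1)$] A compact Lie algebra is the Lie algebra of a compact Lie group monoidally equivalent to the quantum automorphism group of a finite simple graph if and only if each of its simple ideals is of the form $\mathfrak{so}(n)$, $\mathfrak{su}(2^k)$ or $\mathfrak{sp}(2^k)$.
\item[$(2)$] A compact connected group is monoidally equivalent to the quantum automorphism group of a finite simple graph if and only if it is a finite product of groups $PSO(n)$ with $n\geq3$, $PU(2^k)$ and $PSp(2^k)$.
\item[$(3)$] Both statements hold for quantum permutation groups if all $\mathfrak{su}(n)$ and $PU(n)$ are allowed.
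\end{description}
\end{thm}

\subsection{Obstructions}

Let $G$ be a compact Lie group, $F$ an admissible functor and $B$ an $F$-classical algebra. The Lie algebra $[\mathfrak g,\mathfrak g]$ acts on each block $\End(E)$ of $B$ by inner derivations, which makes $E$ a $[\mathfrak g,\mathfrak g]$-module. We say that an irreducible representation of a simple ideal $\h\subset\mathfrak g$ \emph{occurs} in $B$ if it is contained in some $E$.

We use twice the following standard fact. Every ring homomorphism from the representation ring of a compact Lie group to $\C$ is the evaluation of characters at an element of the complexified group. Indeed, the characters span the algebra of regular class functions on that reductive group.

\begin{prop}\label{prop:reduction}
Let a nontrivial irreducible representation $W$ of $\h$ occur in $B$. Let $L\subset G$ be the stabilizer of $\h$ and of the class of $W$, and let $\ol L$ be its image in $\Aut(\h)$. Then $\End(W)$ is $F'$-classical for an admissible functor $F'$ on $\Rep\ol L$, which can be chosen to depend only on $F$, $\h$ and $L$.
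\end{prop}

\begin{proof}
\textbf{Step 1.} Replace each block of $B$ by the unital subalgebra generated by $[\mathfrak g,\mathfrak g]$. The blocks of the resulting invariant subalgebra are endomorphism algebras of tensor products of irreducible representations of the simple ideals. Choose a block that involves $W$, with stabilizer $L_0$. Let $\h=\h_1,\dots,\h_r$ be the $L_0$-orbit of $\h$, and let $W=W_1,\dots,W_r$ be the corresponding tensor factors. Then $D=\End(W_1\otimes\dots\otimes W_r)$ is an $L_0$-invariant subalgebra of the block. So the induced algebra $\Ind D=\Ind_{L_0}^GD$ is $F$-classical, say $F(\Ind D)=\C^X$.

\textbf{Step 2.} We show that $\Ind(D\otimes\C^r)$ is $F$-classical, where $L_0$ permutes the coordinates of $\C^r$ as it permutes the $\h_i$. For $V\in\Rep L_0$ put $M(V)=M(\Ind(D\otimes V))$. These are commuting normal matrices, so each of their joint eigenvalues has the form $V\mapsto\chi_V(g)$ with $g$ in the complexification of $L_0$.

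Write $\ol W_i\otimes W_i=\mathbf 1\oplus U_i$. Let $V_j\subset\bigotimes_i(\mathbf 1\oplus U_i)$ be the sum of the terms with $j$ factors $U_i$. Then $\Ind(D\otimes V_j)$ is a sub-bimodule of $\Ind D\otimes\Ind D$. By \eqref{adjacency}, $M(V_j)$ is a $\{0,1\}$-matrix $F(A_j)$, where on each block
\[
\sum_jz^jA_j=\bigl(\id+z(\theta(\cdot)1-\id)\bigr)^{\otimes r}.
\]
Here $\theta(\cdot)1$ acts on $\End(W_i)$ with eigenvalues $0$ and $w=(\dim W)^2\geq4$. So for each $g$ as above there is an $i$ with
\[
\sum_jz^j\chi_{V_j}(g)=(1+(w-1)z)^{r-i}(1-z)^i.
\]
The left side is a product of factors $1+\xi z^l$, one for each cycle of $g$ on $\{1,\dots,r\}$, where $l$ is the length of the cycle. Comparing degrees shows that every $\xi$ is nonzero. The right side has no two distinct roots of equal modulus, so every $l$ is $1$. Hence $M(\C^r)=rI$.

It follows that $\C^X$ is central in $R=F(\Ind(D\otimes\C^r))$. Now $V_1=\bigoplus_iU_i$ is a faithful equivariant $\C^r$-module. So $R$ acts faithfully on $F(\Ind(D\otimes V_1))$, and it commutes with both actions of $\C^X$. Thus $R$ preserves the $(x,y)$-components, which have dimension $M(V_1)_{xy}\leq1$. Therefore $R$ is commutative.

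\textbf{Step 3.} Let $L_1\subset L_0$ be the stabilizer of $\h$. Then $L_1\subset L$, and
\[
C(G/L)\subset\Ind_L^G\End(W)\subset\Ind_{L_1}^GD\cong\Ind(D\otimes\C^r).
\]
So all these algebras are $F$-classical. Write $F(C(G/L))=\C^Y$. The tensor functor $V\mapsto F(\Ind_L^GV)$ takes $\Rep L$ to $\C^Y$-bimodules. It takes $\End(W)$ to a commutative algebra, hence to a bimodule supported on the diagonal of $Y\times Y$. Since $\End(W)$ is a faithful self-dual representation of $\ol L$, all of $\Rep\ol L$ is sent to such bimodules. Fix $y\in Y$ and put $F'(V)=e_yF(\Ind_L^GV)$. This is a tensor functor on $\Rep\ol L$, it is admissible by Lemma \ref{lem:count}, and $F'(\End(W))$ is commutative.
\end{proof}

\begin{lem}\label{lem:both}
Let $F$ be admissible on $\Rep PU(n)$, and let $W=\C^n$. If both $\End(W)$ and $\End(\ol W)$ are $F$-classical, then $n$ is a power of $2$.
\end{lem}

\begin{proof}
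The bimodule $\End(W)\otimes\End(\ol W)$ is the sum of $N_+=W\otimes S^2\ol W\otimes W$ and $N_-=W\otimes\Lambda^2\ol W\otimes W$. So $H=M(N_+)-M(N_-)$ has entries $\pm1$, and its row and column sums are $n$ by Lemma \ref{lem:count}. By \eqref{adjacency}, $HH^T$ comes from an intertwiner of $\End(W)=\mathbf 1\oplus\ad$, so it lies in the span of $I$ and $J$. Its diagonal entries and row sums are $n^2$. Hence $HH^T=n^2I$.

Consider a joint eigenvalue $V\mapsto\chi_V(g)$, with $g\in PGL_n(\C)$, of the normal matrices $M(V)$ on the complement of the constants. We have $|\chi_V(g)|\leq\dim V$, because $M(V)$ is nonnegative with row sums $\dim V$. Applying this to the symmetric powers of $\End(W)$ shows that $\det(1-z\,\mathrm{Ad}\,g)$ has no zero with $|z|<1$. So we may represent $g$ by a unitary matrix.

Now $M(\ol W\otimes W)=J$ gives $\Tr g=0$, and $HH^T=n^2I$ gives $|\Tr g^2|=n$. Up to a scalar, $g$ therefore has the eigenvalues $1$ and $-1$ with equal multiplicities. So $\chi_V(g)=0$ for $V=\Lambda^jW\otimes\Lambda^j\ol W$ with $j$ odd, and $M(V)=n^{-2}\binom nj^2J$. Thus $n$ divides $\binom nj$ for all odd $j$. This fails when $j$ is an odd prime factor of $n$.
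\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:compact}]
Let $G^F$ act faithfully on $\C^X=F(B)$. Then $G$ acts faithfully on $B$, so it is a Lie group. Let $\h$ be a simple ideal and $W$ any nontrivial irreducible representation of $\h$ that occurs in $B$; there is at least one. Apply Proposition \ref{prop:reduction}. We have $\ol L=H\rtimes\Gamma$, where $H$ is the adjoint group of $\h$ and $\Gamma$ is a group of diagram automorphisms fixing the highest weight of $W$. The representation $W$ extends to $\widetilde H\rtimes\Gamma$. By Lemma \ref{lem:count}, $\dim W$ divides the dimension of every representation of $\widetilde H\rtimes\Gamma$ on which the center of $\widetilde H$ acts as on $W$.

The minuscule or trivial representation with this central character also extends, so $W$ is minuscule as in Lemma \ref{lem:minuscule}. This excludes $G_2$, $F_4$ and $E_8$. In types $C_n$, $E_6$ and $E_7$ it forces $\Gamma$ to be trivial. Then Lemma \ref{lem:exceptional} excludes $E_6$ and $E_7$, and Lemma \ref{lem:vector} shows that $n$ is a power of $2$ in type $C_n$. This gives the list of Lie algebras in (3).

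Next let $G^F=\Qut(X)$ for a graph $X$, so that $G=\Qut(B,A)$ by \eqref{transport}. Let $\h=\mathfrak{su}(n)$ with $n\geq3$, so that $W=\Lambda^j\C^n$. The virtual character $g\mapsto\Tr g^j$ has dimension $n$ and the central character of $W$. Inducing it to $\widetilde H\rtimes\Gamma$ shows that $\binom nj$ divides $|\Gamma|n$. Here $|\Gamma|\leq2$, with equality only if $n=2j$. Hence $W$ is $\C^n$ or its dual.

Suppose that only one of these two occurs, say $W$. Then every block of $B$ is $\End(\mathbf 1^{\oplus a}\oplus W^{\oplus b})$ for some $a,b$. So the action of $SU(n)$ extends to a trace preserving action of the free unitary quantum group $U_n^+$, with fundamental representation $u$. Under this action $B$ is a sum of copies of $\mathbf 1$, $u$, $\ol u$ and $(u\otimes\ol u)\ominus\mathbf 1$. Their restrictions to $SU(n)$ are irreducible and mutually inequivalent, so $A$ commutes with $U_n^+$. The coefficients $u_{ij}u_{kl}^*$ of the action do not commute, which contradicts $\Qut(B,A)=G$. Thus both $W$ and $\ol W$ occur. They have the same stabilizer $L$, so Proposition \ref{prop:reduction} and Lemma \ref{lem:both} show that $n$ is a power of $2$.

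Finally let $G$ be connected. Each orbit in $X$ corresponds to an ergodic $G$-algebra, which is the endomorphism algebra of an irreducible projective representation. By connectedness and Schur's lemma, the center of $G$ acts trivially on it. So $G$ has trivial center, and it is the product of the adjoint groups of its simple ideals.
\end{proof}

\subsection{Constructions}

By a \emph{colored graph} we mean a simple graph of minimum degree at least $2$ whose vertices are partitioned into classes of size at least $2$. Its quantum automorphisms are required to preserve each class.

\begin{lem}\label{lem:color}
Quantum automorphism groups of colored graphs are closed under direct products. Each of them is the quantum automorphism group of a simple graph.
\end{lem}

\begin{proof}
Given $X_1$ and $X_2$, add to their disjoint union a new class $X_1\times X_2$, and join $(x,y)$ to $x$ and to $y$. The three blocks $u,v,w$ of the fundamental magic unitary satisfy $u_{xx'}=\sum_{y'}w_{(x,y),(x',y')}$ and $v_{yy'}=\sum_{x'}w_{(x,y),(x',y')}$. These are sums of projections in one row of $w$. So $u_{xx'}$ and $v_{yy'}$ commute, and their product is $w_{(x,y),(x',y')}$. Conversely, commuting $u$ and $v$ define such a $w$. This proves the first claim.

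To remove the colors, join the $i$-th class to a new vertex $c_i$, and attach to $c_i$ a path with $i$ further vertices. These further vertices are the only ones of degree at most $2$. So color refinement distinguishes each new vertex from all others, and it separates the classes. Quantum automorphisms respect color refinement \cite{LMR}, which proves the second claim.
\end{proof}

We twist by abelian subgroups as in \cite{BBCu,Gro22}. A finite abelian subgroup $K\subset G$ grades every $G$-algebra $B$ by $\widehat K$. A unitary $2$-cocycle $c$ on $\widehat K$ gives a unitary fiber functor $F_c$, and $F_c(B)$ is $B$ with the product of homogeneous elements divided by $c$. If the homogeneous elements of $B$ commute up to an alternating bicharacter of $\widehat K$, we can choose $c$ so that $F_c(B)$ is commutative.

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:compact}]
The trivial group comes from a single vertex, $SO(3)$ from $K_4$, and $O(2)$ from the square \cite{Mat}. Powers of $O(2)$ provide the center of the Lie algebra, and $PSO(4)=SO(3)\times SO(3)$. By Lemma \ref{lem:color} and \eqref{transport}, it suffices to treat the following three cases.

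\textbf{$PU(n)$ as a quantum permutation group.} Take $B=M_n$, and let $K\cong(\Z/n)^2$ be generated by the clock and shift matrices. Then $PU(n)^{F_c}$ acts faithfully on $F_c(M_n)=\C^{n^2}$.

\textbf{$PSp(n/2)$ and $PU(n)$ for $n=2^k\geq4$.} Let $T$ be the symplectic transpose of $M_n$ defined by an antisymmetric tensor product of Pauli matrices. A quantum group acting faithfully on $(M_n,\theta)$ and preserving the opposite multiplication $m^{op}$ is classical. Indeed, up to scalars,
\[
(\id\otimes m^{op})(m^\dagger\otimes\id)\quad\text{and}\quad(\id\otimes m)((m^{op})^\dagger\otimes\id)
\]
are right and left multiplication by $\Sigma\in M_n\otimes M_n$. Their composite is the flip of $M_n\otimes M_n$, so the coefficients of the action commute.

Since $T$ is an antiautomorphism, it follows that $\Qut(M_n,T)=PSp(n/2)$. In the same way, $PU(n)$ is the universal quantum group acting on $M_n\oplus M_n$ that preserves both summands and commutes with $(a,b)\mapsto(Tb,Ta)$.

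Twist by the projective Pauli group $K\cong\mathbb F_2^{2k}$, so that $F_c(M_n)=\C^K$. The map $T$ multiplies the Pauli matrices by signs given by a nondegenerate quadratic form, and the Fourier transform of these signs has constant modulus. So $F_c(T)=\pm(J-2A)/n$, where $A$ is the adjacency matrix of a simple graph of degree $(n^2\pm n)/2$. As $J$ is always an intertwiner, this graph realizes $PSp(n/2)$. Its bipartite double, with the two sides colored, realizes $PU(n)$.

\textbf{$PSO(n)$ for $n\geq5$.} Let $B$ be the even part of the complex Clifford algebra on self-adjoint unitaries $\gamma_1,\dots,\gamma_n$, and put $Ab=\sum_i\gamma_ib\gamma_i$. Let $\G$ be the universal quantum group acting on $(B,\theta)$ that commutes with $A$ and fixes the central projections. The operator $A$ acts on the part of degree $j$ by $n-2j$. So the part $\mathfrak s\cong\mathfrak{so}(n,\C)$ of degree two is a subrepresentation, and its bracket and its invariant form $\langle\cdot,\cdot\rangle$ are intertwiners.

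The following forms on $\mathfrak s^{\otimes4}$ are planar composites of intertwiners, hence $\G$-invariant:
\[
\langle[a,b],[c,e]\rangle,\qquad\langle[b,c],[e,a]\rangle,\qquad
\Tr(\ad_a\ad_b\ad_c\ad_e),\qquad\theta(abce)/\theta(1).
\]
The last two are traces in self-dual representations of $\mathfrak s$, where symmetric cubic traces vanish. By the Jacobi identity, they differ from their symmetrizations by combinations of the first two. So the symmetrizations are invariant too.

For $a\in\mathfrak s$ with eigenvalues $\pm x_i$ on $\C^n$, put $P_j=\sum_ix_i^j$. The symmetrizations are the polarizations of
\[
(2n-16)P_4+12P_2^2\qquad\text{and}\qquad(3P_2^2-2P_4)/16.
\]
Their span contains $3(n-4)P_2^2$. The polarization of $P_2^2$ is a multiple of the sum of the three pairings of four vectors, two of which are planar. So the crossing pairing is invariant, and the flip of $\mathfrak s\otimes\mathfrak s$ is an intertwiner. Since $\mathfrak s$ generates $B$, the quantum group $\G$ is classical. It consists of the automorphisms of $\mathfrak{so}(n)$ that fix the class of each spin or half-spin representation, so $\G=PSO(n)$.

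Let $K$ be the image of the diagonal matrices of $SO(n)$. The monomials $\gamma_S$, for even subsets $S\subset\{1,\dots,n\}$, are homogeneous, and they commute up to the bicharacter $(-1)^{|S\cap S'|}$ of $\widehat K$. So $F_c(B)$ is the algebra of functions on $\mathbb F_2^n/\langle(1,\dots,1)\rangle$, and $F_c(A)$ acts on the character indexed by $S$ as $n-2|S|$. This is the adjacency operator of the folded $n$-cube. For even $n$ the central projections become the two sides of this bipartite graph. Thus a colored folded cube realizes $PSO(n)$.
\end{proof}

\section*{Concluding Remarks}

For $q>1$, Theorem \ref{thm:q} gives necessary conditions, and existence is only partly settled. The group $PU(2)$ occurs for every integer $t\geq3$, through $S_{t+2}^+$. For $PU(3)$ the question is equivalent to the existence of SICs, which we do not prove. The group $SO(5)$ occurs for $t=3$, through the Higman--Sims graph. We do not know whether it occurs for any $t\geq4$, or whether $PU(n)$ occurs for any $n\geq4$. It would be interesting to see whether the rigidity of $\Rep PU_q(3)$ constrains the possible SICs of a given dimension.

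\begin{thebibliography}{99}
\bibitem{Ara} Y. Arano, Unitary spherical representations of Drinfeld doubles, \emph{J. Reine Angew. Math.} 742 (2018).
\bibitem{Ban99} T. Banica, Symmetries of a generic coaction, \emph{Math. Ann.} 314 (1999).
\bibitem{Ban05} T. Banica, Quantum automorphism groups of homogeneous graphs, \emph{J. Funct. Anal.} 224 (2005).
\bibitem{BBC} T. Banica, J. Bichon, B. Collins, The hyperoctahedral quantum group, \emph{J. Ramanujan Math. Soc.} 22 (2007).
\bibitem{BBCu} T. Banica, J. Bichon, S. Curran, Quantum automorphisms of twisted group algebras and free hypergeometric laws, \emph{Proc. Amer. Math. Soc.} 139 (2011).
\bibitem{BM} T. Banica, J. P. McCarthy, The Frucht property in the quantum group setting, arXiv:2106.04999.
\bibitem{Bic} J. Bichon, Quantum automorphism groups of finite graphs, \emph{Proc. Amer. Math. Soc.} 131 (2003).
\bibitem{BDV} J. Bichon, A. De Rijdt, S. Vaes, Ergodic coactions with large multiplicity and monoidal equivalence of quantum groups, \emph{Comm. Math. Phys.} 262 (2006).
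\bibitem{BCE} M. Brannan, A. Chirvasitu, K. Eifler, S. Harris, V. Paulsen, X. Su, M. Wasilewski, Bigalois extensions and the graph isomorphism game, \emph{Comm. Math. Phys.} 375 (2020).
\bibitem{BGM} M. Brannan, D. Gromada, J. Matsuda, A. Skalski, M. Wasilewski, A quantum Frucht's theorem and quantum automorphisms of quantum Cayley graphs, arXiv:2503.11149.
\bibitem{CGS} P. J. Cameron, J.-M. Goethals, J. J. Seidel, Strongly regular graphs having strongly regular subconstituents, \emph{J. Algebra} 55 (1978).
\bibitem{DY} K. De Commer, M. Yamashita, Tannaka--Kre\u{\i}n duality for compact quantum homogeneous spaces II, \emph{J. Reine Angew. Math.} 708 (2015).
\bibitem{Edge} J. R. Edge, Spin models for singly-generated Yang--Baxter planar algebras, arXiv:1902.08984.
\bibitem{EP} D. E. Evans, M. Pugh, Ocneanu cells and Boltzmann weights for the $SU(3)$ $\mathcal{ADE}$ graphs, \emph{M\"unster J. Math.} 2 (2009).
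\bibitem{Gof} M. Goffeng, A remark on twists and the notion of torsion-free discrete quantum groups, \emph{Algebr. Represent. Theory} 15 (2012).
\bibitem{Gro22} D. Gromada, Some examples of quantum graphs, \emph{Lett. Math. Phys.} 112 (2022).
\bibitem{Gro23} D. Gromada, Quantum symmetries of Cayley graphs of abelian groups, arXiv:2106.08787.
\bibitem{Jae} F. Jaeger, Strongly regular graphs and spin models for the Kauffman polynomial, \emph{Geom. Dedicata} 44 (1992).
\bibitem{Kup96} G. Kuperberg, Spiders for rank 2 Lie algebras, \emph{Comm. Math. Phys.} 180 (1996).
\bibitem{Kup97} G. Kuperberg, Jaeger's Higman--Sims state model and the $B_2$ spider, \emph{J. Algebra} 195 (1997).
\bibitem{LMR} M. Lupini, L. Man\v{c}inska, D. E. Roberson, Nonlocal games and quantum permutation groups, \emph{J. Funct. Anal.} 279 (2020).
\bibitem{Mat} J. Matsuda, Classification of quantum graphs on $M_2$ and their quantum automorphism groups, \emph{J. Math. Phys.} 63 (2022), 092201.
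\bibitem{MRV} B. Musto, D. Reutter, D. Verdon, A compositional approach to quantum functions, \emph{J. Math. Phys.} 59 (2018), 081706.
\bibitem{Ocn} A. Ocneanu, The classification of subgroups of quantum $SU(N)$, \emph{Contemp. Math.} 294 (2002).
\bibitem{PV} S. Popa, S. Vaes, Representation theory for subfactors, $\lambda$-lattices and $C^*$-tensor categories, \emph{Comm. Math. Phys.} 340 (2015).
\bibitem{RBSC} J. M. Renes, R. Blume-Kohout, A. J. Scott, C. M. Caves, Symmetric informationally complete quantum measurements, \emph{J. Math. Phys.} 45 (2004).
\bibitem{Sch} S. Schmidt, Quantum automorphisms of folded cube graphs, \emph{Ann. Inst. Fourier} 70 (2020).
\bibitem{SY} S. Schmidt, M. Yamashita, Quantum symmetry of $3$-transitive graphs, arXiv:2508.02562.
\bibitem{SG} A. J. Scott, M. Grassl, Symmetric informationally complete positive-operator-valued measures: a new computer study, \emph{J. Math. Phys.} 51 (2010).
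\bibitem{VV} S. Vaes, M. Valvekens, Property (T) discrete quantum groups and subfactors with triangle presentations, \emph{Adv. Math.} 345 (2019).
\bibitem{Wang} S. Wang, Quantum symmetry groups of finite spaces, \emph{Comm. Math. Phys.} 195 (1998).
\bibitem{Wor} S. L. Woronowicz, Tannaka--Krein duality for compact matrix pseudogroups. Twisted $SU(N)$ groups, \emph{Invent. Math.} 93 (1988).
\bibitem{Zau} G. Zauner, \emph{Quantendesigns: Grundz\"uge einer nichtkommutativen Designtheorie}, PhD thesis, Universit\"at Wien, 1999.
\end{thebibliography}

\end{document}
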